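# Spurious fixed points of Hopfield type networks with unequal distortions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield type network of $n$ spins is trained by the Hebb rule on copies of a standard-vector, each distorted in one coordinate by its own amount. Its ground state is known, but the full set of fixed points has been described only for equal distortions. We determine exactly which pairs of distances from the standard can be occupied by fixed points, and show that the largest number of occupied distances is of order $\sqrt n$. Deciding whether some fixed point is not a ground state is NP-complete. For independent random distortions we find the limit law of the number of fixed points near the ground state and the exponential growth rate of the number of all the others.

**1°.** We study the local maxima of the functional
$$F(\vec\sigma)=\sum_{i\ne l}N_{il}\sigma_i\sigma_l,\qquad \vec\sigma\in\{\pm1\}^n,\quad n\ge3. \tag{1}$$
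They are the fixed points of a Hopfield network [1] and the metastable states of an Ising system. The matrix $\mathbf N=\mathbf S^T\mathbf S$ is built from the rows
$$\vec s^{(l)}=(1,\dots,1,\underbrace{1-x_l}_{l},1,\dots,1),\qquad l=1,\dots,p,\quad 1\le p\le n, \tag{2}$$
with arbitrary real $x_l$. Thus the standard $\vec\varepsilon=(1,\dots,1)$ is shown $p$ times, and each showing has its own error.

Litinskii [2] solved the case $x_1=\dots=x_p=x$. As $x$ grows, the ground state moves away from the standard at explicit rebuilding points, and every fixed point is a ground state. He later found the ground state for unequal $x_l$ [3–5] and examined the other fixed points numerically [3,5]. In [3] he proposed taking independent random $x_l$, for instance Gaussian, but left this case uninvestigated. (Random errors in all coordinates give a different model [6].)

We know of no general description of the other fixed points for unequal distortions. We prove three results about them.

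- Fixed points at distances $1\le j<k\le n/2$ from the standard can coexist if and only if $(k-j-1)(n-2k-2)\le2j$ (Theorem 1).
- It is NP-complete to decide whether some fixed point is not a ground state (Theorem 2).
- For random distortions the fixed points form two families, which we count asymptotically (Theorem 3).

Each theorem is stated after its derivation.

**Notations.** A *fixed point* is a vector at which no single flip increases $F$. It is *spurious* if it is not a ground state, that is, not a global maximum. Let $K$ be the set of negative coordinates of $\vec\sigma$, let $k=|K|$, and let $M=\sum\sigma_i=n-2k$. Since $F$ is even, we consider only $M\ge0$. The class $\Sigma_k$, $k\le n/2$, consists of all vectors with $k$ negative coordinates.

**Note 1.** Put $x_i=0$ for $i>p$. Then
$$N_{il}=-(b_i+b_l),\qquad b_i=x_i-p/2,\qquad i\neq l. \tag{3}$$
For $p=n$ every vector $b$ occurs, so we treat all the additive matrices of [5]. Multiplying $b$ by a positive number does not change the fixed points. We exclude $b\equiv0$ and renumber the coordinates so that $b_1\ge\dots\ge b_n$. We write $b(K)=\sum_{i\in K}b_i$ and $B=\sum_ib_i$.

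**2°. Basic model.** By (3),
$$F=2MA+2B,\qquad A=-\sum_i b_i\sigma_i=2b(K)-B. \tag{4}$$
Flipping $i\notin K$ changes $F$ by $4[(M-2)b_i-A]$. Flipping $l\in K$ changes it by $4[A-(M+2)b_l]$. Hence $\vec\sigma$ is a fixed point if and only if
$$(M-2)b_i\le A\quad(i\notin K),\qquad A\le(M+2)b_l\quad(l\in K). \tag{5}$$

*A fixed point with $M>2$ has $A>0$, and therefore $b_l>0$ on $K$.* Indeed, if $A\le0$, then (5) gives $b_i\le A/M$ off $K$ and $b_l\ge A/M$ on $K$. Then
$$\sum_i|b_i-A/M|=\sum_i(A/M-b_i)\sigma_i=2A\le0,$$
which forces $b\equiv0$.

*The ground state.* We recall the criterion of [4] in the form we need. Inside $\Sigma_k$, both $A$ and $F$ are largest at the vector $\vec\sigma^{(k)}$ with $K=\{1,\dots,k\}$. Denote its value of $A$ by $A_k$. For $1\le k\le n/2$ we have $F(\vec\sigma^{(k)})-F(\vec\sigma^{(k-1)})=4g_k$, where
$$g_k=(n-2k)b_k-A_{k-1}=(n-2k+2)b_k-A_k=2(n-2k+1)b_k-\sum_i|b_i-b_k|. \tag{6}$$
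Consequently
$$g_k-g_{k+1}=(n-2k-2)(b_k-b_{k+1})+4b_k. \tag{7}$$
If $g_{k+1}\ge0$, then $b_{k+1}>0$ by (6), and so $g_k>0$ by (7).

Let $k^*$ be the number of positive $g_k$. It follows that $\vec\sigma^{(k^*)}$ is a ground state, as is every $\vec\sigma^{(k)}$ that is a fixed point. For equal distortions $x>0$ and $k\le p$, the equation $g_k=0$ gives the rebuilding points $p(n-2k+1)/(n+p-4k+2)$ of [2].

Now take any vector in $\Sigma_k$ with $k<k^*$. Some $i\notin K$ has $b_i\ge b_{k+1}$, so $(M-2)b_i-A\ge g_{k+1}>0$. Such a vector is not a fixed point.

*Comparison of two classes.* Let $\vec\sigma\in\Sigma_k$ be a fixed point with $M>2$, and let $\vec\sigma'\in\Sigma_j$, where $d=k-j\ge1$. Primed quantities refer to $\vec\sigma'$. Put
$$P=K\setminus K',\qquad Q=K'\setminus K,\qquad r=|Q|,\qquad \underline b=\min_Pb_i>0.$$
Then $|P|=r+d$. By (5), $A\le(M+2)\underline b$, and $b_i\le\underline b\,(1+\frac4{M-2})$ on $Q$. Hence
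$$A'=A-2b(P)+2b(Q)\le\underline b\Big(M+2-2d+\frac{8r}{M-2}\Big).$$
Since $M'=M+2d$, this says
$$A'-(M'-2)\underline b\le4\underline b\Big(\frac{2r}{M-2}-(d-1)\Big). \tag{8}$$
If $\vec\sigma'$ is also a fixed point, the left side is nonnegative, because $P$ is disjoint from $K'$. Therefore
$$(k-j-1)(n-2k-2)\le2r\le2j. \tag{9}$$
For $M\le2$ this inequality holds trivially.

Take $j=k^*$. The numbers $k-k^*-1$ and $n/2-k-1$ have product at most $k^*$, so one of them is at most $\sqrt{k^*}$. Hence at most $2\sqrt{k^*}+4\le\sqrt{2n}+4$ classes contain fixed points. The two numbers have sum $n/2-k^*-2$. When this is positive, we also get
$$\min\Big(k-k^*-1,\ \frac n2-k-1\Big)\le\frac{4k^*}{n-2k^*-4}. \tag{10}$$

*Sharpness.* Let $1\le j<k\le n/2$, put $d=k-j$ and $M=n-2k$, and suppose $(d-1)(M-2)\le2j$. Take

- $b_i=1+2(d-1)/j$ on a set $Q$ of $j$ coordinates;
- $b_i=1$ on a set $P$ of $k$ further coordinates;
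- $b_i=-1$ on the remaining $M+d$ coordinates.

Then $B=2k-M-2$. The vector with $K=P$ has $A=M+2$ and satisfies (5). The vector with $K'=Q$ has $A'=M'-2$ and also satisfies (5). The latter is $\vec\sigma^{(j)}$, so it is a ground state.

To occupy many classes at once, put $L=\lfloor\sqrt{2n}\rfloor-1$, $\delta=4/L$ and $\nu=\lfloor(n-1)/2\rfloor$. Take $\nu$ coordinates with $b_i=1+\delta$ and $\nu$ with $b_i=1$. Give the remaining one or two coordinates a common value such that $B=n-2$. This value is negative.

Let $2\le M\le L$ with $M\equiv n\pmod2$, and put $z=\lfloor M/\delta\rfloor$. Since $L(L+2)\le2n$, we have $z\le k\le\nu$. Form $K$ from $z$ coordinates of the first kind and $k-z$ of the second. Then $A=2-M+2z\delta$, and
$$(M-2)(1+\delta)\le M+2-2\delta<A\le M+2.$$
So (5) holds in at least $(L-2)/2\ge\sqrt{n/2}-2$ classes.

*A stable standard.* Suppose $\vec\varepsilon$ is a fixed point, so that $(n-2)b_i\le-B$ for all $i$. Summing gives $B\le0$. Equality would force $b\equiv0$, so $B<0$. For another fixed point, let $\bar b$ be the mean of $b$ over $K$. Then
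$$(n-2+2k)\bar b\le A\le(n-2k+2)\bar b.$$
If $k=1$, both inequalities are equalities and $F(\vec\sigma)=F(\vec\varepsilon)$.

If $k\ge2$, then $\bar b\le0$ and $A\le0$, so $M\le2$. For $M=2$, (5) gives $A=\bar b=0$, whence $B=0$. For $M\le1$, (5) gives $b_i\ge-\bar b$ off $K$, whence $B\ge0$. Both contradict $B<0$.

*Few patterns.* Suppose $2p<n-2$. If a fixed point had $M\le2$, both $K$ and its complement would contain an undistorted coordinate, with $b_i=-p/2$. Then (5) would give $0\le A<0$. So every fixed point has $M>2$, and its set $K$ consists of distorted coordinates. In (9) this gives $2r\le2(p-k)<n-2k-2$, so $k-j\le1$.

*Close values.* If $b_l\ge b_i$ for all $l\in K$ and $i\notin K$, the fixed point is $\vec\sigma^{(k)}$ up to renumbering equal values, so it is a ground state. A spurious fixed point therefore has $b_l<b_i$ for some such pair, and (5) bounds their ratio.

We have proved the following.

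**Theorem 1.** *Consider the networks (2) with arbitrary $p\le n$ and arbitrary real distortions.*

*a) No class $\Sigma_k$ with $k<k^*$ contains a fixed point. If the standard is a fixed point, there are no spurious fixed points.*

*b) Let $1\le j<k\le n/2$. A network with fixed points in both $\Sigma_j$ and $\Sigma_k$ exists if and only if*
$$(k-j-1)(n-2k-2)\le2j.$$

*c) For given $n$, the largest number of classes containing fixed points of one network lies between $\sqrt{n/2}-2$ and $\sqrt{2n}+4$.*

*d) If $2p<n-2$, all fixed points lie in $\Sigma_{k^*}\cup\Sigma_{k^*+1}$.*

*e) A spurious fixed point with $M>2$ requires two coordinates with $0<b_l<b_i\le b_l\frac{M+2}{M-2}$.*

The condition in d) is sharp, since the first example with $k=j+2$ and $n=4j+6$ is realized with $2p=n-2$. Part e) explains why [2] has no spurious fixed points with $M>2$: there $b$ takes at most one positive value.

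*Recognizing spurious fixed points.* We reduce from the NP-complete subset sum problem [7]. Given positive integers $w_1,\dots,w_s$ and an integer $T$ with $1\le T\le w=\sum w_i$, it asks whether some subset has sum $T$. Put
$$\nu=s+1,\quad n=8\nu,\quad p=3\nu-1,\quad\mu=6\nu,\quad\eta=\frac1{\mu^2w},\quad\delta=\frac{4-2\eta}{\mu-2}.$$
Note that $3/\mu<\delta<1$. Take

- $\nu$ *high* coordinates with $b_i=1+\delta$;
- $s+\nu$ *low* coordinates with $b_i=1+\eta w_i$, where $\nu$ zero weights are appended to the list;
- $n-p$ coordinates with $b_i=-c$, where $c$ is chosen so that $B=2\nu+2\eta T+\eta-\mu-2$.

This $B$ is negative, so $c>0$. The rational distortions $x_i=\frac p2(1+b_i/c)$ realize $b$ up to scale and are computable in polynomial time. If $K$ consists of $\nu+d$ distorted coordinates, $z$ of them high, and its low coordinates have total weight $w(K)$, then
$$A=\mu+2-\eta+2d+2z\delta+2\eta\,(w(K)-T). \tag{11}$$

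When $K$ is the set of high coordinates,
$$(\mu-2)(1+\delta)<\mu+2<A<(\mu+2)(1+\delta).$$
So $g_\nu>0>g_{\nu+1}$, and this vector is the unique ground state.

By Theorem 1d and its proof, any other fixed point is covered by (11) with $d\in\{0,1\}$. Its set $K$ contains a low coordinate, so
$$A\le(\mu+2)(1+\mu^{-2})\le\mu+2+2/\mu.$$
If $d=1$ or $z\ge1$, then (11) gives $A>\mu+2+5/\mu$. Hence $d=z=0$.

Now $K$ consists of $\nu>s$ low coordinates, so one of them has $b_i=1$. Conditions (5) become $\mu+2-2\eta\le A\le\mu+2$, which by (11) means $w(K)=T$. Conversely, any subset of weight $T$ can be padded with zero weights to such a $K$.

A spurious fixed point can be verified in polynomial time using (5) and (6). This proves:

**Theorem 2.** *Given $n$ in unary and rational $x_1,\dots,x_p$, it is NP-complete to decide whether the network has a spurious fixed point. This holds even when $2p<n-2$.*

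Unless P = NP, the statement in [2] that all fixed points are ground states thus has no efficiently checkable exact analogue for unequal distortions.

**Note 2.** a) The comparison extends to the rotated model of [2] and to an external field. Let $N_{il}=-(b_i+b_l)u_iu_l$ with $0<u_i\le1$, and add $2h\sum u_i\sigma_i$ to $F$, with $h\ge0$. Put $M=\sum u_i\sigma_i$ and $A=h-\sum b_iu_i\sigma_i$. The stability conditions are (5) with $2u_i$ and $2u_l$ in place of $2$. For $M>2$ they give $A>0$ as before, and hence (5) itself. Measuring $P$ and $Q$ by the weights $u_i$ in (8), we get $(M'-M-2)(M-2)\le2n$ for any two fixed points with $M'>M>2$.

b) No such restriction survives if patterns may be distorted in two arbitrary coordinates and their number is unrestricted. The pair $\vec\varepsilon\pm(\vec e_i+z\vec e_l)$ adds $2$ to every connection and a further $2z$ to $N_{il}$. Every symmetric connection matrix arises in this way.

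**3°. Random distortions.** Let $p=n$ and $x_l=n(\frac12+y_l)$, where the $y_l$ are independent copies of a variable $y$. After rescaling, the $b_k$ are the $y_l$ in decreasing order. We assume that $\mathsf Ey^2<\infty$ and that on $[0,\infty)$ the law of $y$ has a density $f$. An atom at $-\frac12$, meaning undistorted patterns, is allowed.

Put $m(s)=1-2\mathsf P(y>s)$. On $s\geq0$, the continuous function $2s\,m(s)-\mathsf E|y-s|$ is negative at $0$ and wherever $m(s)\le0$. Its differential is $m\,ds+2s\,dm$, so where $m(s)>0$ it increases strictly, and it tends to infinity. It therefore has a unique zero $t>0$. We assume that $f$ is continuous and positive near $t$, and write
$$m=m(t)\in(0,1),\qquad \mathsf E|y-t|=2tm,\qquad\lambda=\frac{4tf(t)}m. \tag{12}$$
Every nondegenerate Gaussian law satisfies these assumptions. Below, "w.h.p." means with probability tending to one, and $O_P$, $o_P$ denote orders in probability.

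*Position of the ground state.* Put $k_0=\lfloor n(1-m)/2\rfloor$ and $I=\{k:|k-k_0|\le C\sqrt n\}$. Uniform order statistics can be represented as normalized partial sums of independent unit exponentials $\xi_k$. Applying the quantile function of $y$ gives, for every fixed $C$ and uniformly in $k\in I$,
$$b_k=t+O_P(n^{-1/2}),\qquad e_k:=nf(t)(b_k-b_{k+1})=(1+o_P(1))\,\xi_k.$$
Put $\gamma_k=f(t)g_k/m$. By (7) and the law of large numbers, uniformly on $I$,
$$\ell_k:=\gamma_k-\gamma_{k+1}=(1+o_P(1))(\xi_k+\lambda),\qquad\gamma_k=\gamma_{k_0}-(1+\lambda)(k-k_0)+o_P(\sqrt n). \tag{13}$$
By (6), (12) and the finite variance, $\gamma_{k_0}=O_P(\sqrt n)$. Since $k^*=k$ exactly when $0<\gamma_k\le\ell_k$, we get $k^*-k_0=O_P(\sqrt n)$. In particular $M^*=n-2k^*$ satisfies $M^*/n\to m$ in probability.

*The neighbourhood of $k^*$.* Put $U=\gamma_{k^*}$ and $V=-\gamma_{k^*+1}$. We claim that, for fixed $L$, the vector $(U,(e_{k^*+i})_{|i|\le L})$ converges in law to the density
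$$\frac{\mathbf 1\{0<u<z_0+\lambda\}}{1+\lambda}\,\exp\Big(-\sum_{|i|\le L}z_i\Big),\qquad z_i>0. \tag{14}$$
By (13), $V$ then converges jointly to $z_0+\lambda-u$, which is almost surely positive.

To prove the claim, fix a closed interval $D\subset(0,t)$ of positive probability. Let $\mathcal G$ record which $y_l$ lie in $D$ and the values of all the others. Let $W$ be $f(t)/m$ times the conditionally centred sum of the $y_l$ in $D$.

W.h.p. all $b_k$ with $k\le\max I+L+1$ lie above $D$. On this $\mathcal G$-measurable event, (6) shows that the relevant $e_k$, $\ell_k$ and $\tilde\gamma_k=\gamma_k-W$ are $\mathcal G$-measurable.

Prokhorov's theorem [8] states that standardized sums of independent identically distributed variables with a density and finite variance converge to the normal law in total variation. So the conditional law of $W$ is within $o_P(1)$, in total variation, of a centred normal density $\varphi_n$ with variance proportional to $n$. For a continuous, compactly supported $\psi$ we obtain
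$$\mathsf E\big[\psi(U,e_{k^*+\cdot})\mathbf 1\{k^*\in I\}\,\big|\,\mathcal G\big]=\sum_{k\in I}\int_0^{\ell_k}\psi(u,e_{k+\cdot})\,\varphi_n(u-\tilde\gamma_k)\,du+o_P(1).$$
We have $\varphi_n=O(n^{-1/2})$, $\varphi_n'=O(n^{-1})$ and $|I|=O(\sqrt n)$. By (13), the sum therefore equals
$$\sum_{k\in I}\omega_k\,\varphi_n\big((1+\lambda)(k-k_0)-\tilde\gamma_{k_0}\big)+o_P(1),\qquad\omega_k=\int_0^{\xi_k+\lambda}\psi(u,\xi_{k+\cdot})\,du.$$

The sequence $\omega_k$ is bounded, stationary and $2L$-dependent. Its partial sums in $I$ thus differ from their means by $o_P(\sqrt n)$, uniformly. The function $\varphi_n$ has variation $O(n^{-1/2})$, so summation by parts lets us replace $\omega_k$ by its mean $\bar\omega$.

What remains is a Riemann sum for $\bar\omega/(1+\lambda)$ times the $\varphi_n$-mass of the interval with centre $-\tilde\gamma_{k_0}=O_P(\sqrt n)$ and radius $(1+\lambda)C\sqrt n$. Letting $n\to\infty$ and then $C\to\infty$ gives $\mathsf E\psi\to\bar\omega/(1+\lambda)$. This proves (14).

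Two consequences are used below. The ground state is unique w.h.p., and the number of $b_i$ within $O(1/n)$ of $b_{k^*}$ is $O_P(1)$.

*Fixed points near the ground state.* By (10), w.h.p. every fixed point has either $k-k^*\le1+2/m$ or $M\le2+4/m$. Consider the first case, in which $M\sim mn$.

Suppose $k>k^*$, and apply (8) with $\vec\sigma'$ the ground state. Since $\underline b\le b_{k^*+1}$, the left side is at least $-g_{k^*+1}=mV/f(t)$. The values of $b$ on $Q$ lie between $b_{k^*}$ and $b_{k^*+1}(1+\frac4{M-2})$. So $r=O_P(1)$ uniformly over such fixed points, and the right side of (8) is at most $O_P(1/n)$. The limit of $V$ is positive, so w.h.p. no such fixed point exists.

Suppose $k=k^*$. Then $K$ arises from $\{1,\dots,k^*\}$ by removing a set $Q$ and adding a set $P$ of the same size. If these sets are nonempty, (5) reads
$$(M^*-2)\max_Qb_i\le A\le(M^*+2)\min_Pb_i.$$
This confines all exchanged values to within $O(1/n)$ of $b_{k^*}$. Every exchange in that range has $A=A_{k^*}+O_P(1/n)$. By (6),
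$$A_{k^*}=(M^*-2)b_{k^*+1}+\frac{mV}{f(t)}=(M^*+2)b_{k^*}-\frac{mU}{f(t)}.$$
Up to errors $o_P(1)$, the conditions are therefore the following, for $i\ge1$:

- coordinate $k^*+1-i$ may belong to $Q$ exactly when $e_{k^*}+e_{k^*-1}+\dots+e_{k^*+1-i}\le V$;
- coordinate $k^*+i$ may belong to $P$ exactly when $e_{k^*}+e_{k^*+1}+\dots+e_{k^*+i-1}\le U$.

Ties have probability zero under (14), so w.h.p. the errors do not matter. Let $a$ and $c$ count the coordinates of these two kinds. The number of fixed points in $\Sigma_{k^*}$ is then $\sum_r\binom ar\binom cr=\binom{a+c}a$.

In the limit, $a,c\ge1$ means that $v_1=\lambda-u$ and $v_2=u-z_0$ are positive. Here $z_0+v_1+v_2=\lambda$. Given these values, $a-1$ and $c-1$ are independent Poisson variables with means $v_1$ and $v_2$. For $a,c\ge1$ the limit probability is therefore
$$\pi(a,c)=\frac{e^{-\lambda}}{1+\lambda}\iint\limits_{\substack{v_1,v_2>0\\v_1+v_2<\lambda}}\frac{v_1^{a-1}v_2^{c-1}\,dv_1dv_2}{(a-1)!\,(c-1)!}=\frac{e^{-\lambda}\lambda^{a+c}}{(1+\lambda)\,(a+c)!}. \tag{15}$$
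The last expression sums to one over all $a,c\ge0$, and $\binom{a+c}a=1$ whenever $ac=0$. So we may use it for all $a,c\ge0$ when describing the count.

*Fixed points with bounded $M$: upper bound.* For a number $\theta$, say that $y$ *allows minus* if $(M+2)y\ge\theta$, and *allows plus* if $(M-2)y\le\theta$. Call $y$ *free* if it allows both. Define
$$\Lambda_{M,\theta}(\alpha,\beta)=\mathsf E\ln\Big[\mathbf 1\{(M+2)y\ge\theta\}\,e^{\alpha+\beta y}+\mathbf 1\{(M-2)y\le\theta\}\,e^{-\alpha-\beta y}\Big], \tag{16}$$
$$S=\sup_{M,\ \theta\ge0}\ \inf_{\alpha,\beta}\Lambda_{M,\theta}(\alpha,\beta). \tag{17}$$
Here $M$ runs over the nonnegative integers with the parity of $n$. This gives two values, $S_{\rm even}$ and $S_{\rm odd}$, possibly $-\infty$.

Let a fixed point have $M\le2+4/m$. W.h.p. both $K$ and its complement have more than $k^*$ elements, so each contains a value $b_i\le2t$. By (5), $A$ then lies in a fixed compact interval, and $A\ge0$ if $M\ge2$.

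For $M\le1$, a negative $\theta$ adds nothing to (17). After the two signs are interchanged, it allows no more than the value $|\theta|(2-M)/(2+M)$ does.

We have $-\sum_i\sigma_i(\alpha+\beta b_i)=-\alpha M+\beta A=O(1)$. Hence the number of fixed points with given $M$ and $|A-\theta|\le\delta$ is at most
$$e^{O(1)}\prod_i\Big[\mathbf 1\{(M+2)b_i\ge\theta-\delta\}e^{\alpha+\beta b_i}+\mathbf 1\{(M-2)b_i\le\theta+\delta\}e^{-\alpha-\beta b_i}\Big].$$
The law of large numbers gives the exponential rate of this product. By monotone convergence, the rate decreases to (16) as $\delta\downarrow0$.

Fix $S'>S$. For each $\theta$, choose $\alpha,\beta,\delta$ making the rate less than $S'$, and pass to a finite cover of the range of $A$. W.h.p. there are then at most $e^{nS'}$ such fixed points. If $S<0$, there are none.

*Lower bound.* Suppose $\theta\ge0$ and $\inf\Lambda_{M,\theta}>0$. Then almost every $y$ allows some sign, and
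$$\Lambda_{M,\theta}(\alpha,\beta)=R(\alpha,\beta)+\mathsf E\big[\ln(1+e^{-2|\alpha+\beta y|});\ y\text{ free}\big], \tag{18}$$
where $R$ is continuous and positively homogeneous of degree one. Free values are nonnegative, so they carry no atoms, and the last term tends to zero along every ray. Hence $R>0$ away from the origin, and $\Lambda_{M,\theta}$ tends to infinity at infinity. Its value at the origin shows that free values have positive probability. For $M\ge3$ this forces $\theta>0$.

Replace $\theta$ by $\theta+\delta$ in the first indicator of (16) only. For small $\delta>0$ this affects only free values, so the new convex function is finite. It increases to $\Lambda_{M,\theta}$ as $\delta\downarrow0$. For small $\delta$ its minimum $S_\delta$ is therefore attained and positive, and $S_\delta\to\inf\Lambda_{M,\theta}$.

Take a minimizer $(\alpha,\beta)$. Draw each spin independently, choosing minus and plus in proportion to the two terms of the modified bracket. The vanishing of the gradient says that $\mathsf E\sigma=\mathsf Ey\sigma=0$. So w.h.p. $\sum\sigma_i$ and $\sum b_i\sigma_i$ are $o(n)$.

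Fix two intervals of values that are still free, each of positive probability, at positive distance from each other, with union of diameter less than $\delta/2$. W.h.p. each interval holds a number of spins of each sign that is proportional to $n$. Given a typical sample, a vector with all these properties has probability $e^{-nS_\delta+o(n)}$. So there are at least $e^{nS_\delta-o(n)}$ such vectors.

In each of them, flip $o(n)$ spins in the two intervals to make $\sum\sigma_i=M$. Then exchange opposite spins between the intervals. Each exchange moves $A$ in the desired direction by at least a fixed positive amount and by less than $\delta$. After $o(n)$ exchanges, $\theta\le A\le\theta+\delta$, and (5) holds.

Only $o(n)$ spins were changed, so each fixed point arises from at most $e^{o(n)}$ vectors. Letting $\delta\downarrow0$ and optimizing over $M$ and $\theta$ gives the rate $S$.

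*The sign of $S$.* No pair $(M,\theta)$ in (17) allows more than $(2,0)$ does. Thus $S_{\rm odd}\le S_{\rm even}=\inf\Lambda_{2,0}$. For this pair,
$$R(\alpha,\beta)=2\mathsf E[(\alpha+\beta y)^+;\,y>0]-\alpha-\beta\,\mathsf Ey.$$
By (18), $S_{\rm even}>0$ if $R>0$ away from the origin, and $S_{\rm even}=-\infty$ if $R$ is negative somewhere.

If $\mathsf P(y>0)\le\frac12$, then $R(\alpha,-1)<0$ for large $\alpha$. If $\mathsf P(y>0)>\frac12$, then $R>0$ at all nonzero points with $\beta\ge0$. Differentiating in $\alpha$ gives the minimum of $R(\alpha,-1)$:
$$\Delta=\mathsf Ey-2\,\mathsf E[y;\,0<y<\tau],\qquad\text{where }\ \mathsf P(0<y<\tau)=\tfrac12. \tag{19}$$

This completes the proof of the last theorem.

**Theorem 3.** *Under the assumptions of this section, let $Z_1$ count the fixed points with $M>\sqrt n$, and let $Z_0$ count those with $0\le M\le\sqrt n$.*

*a) The overlap $M^*/n$ tends to $m>0$ in probability. W.h.p. the ground state is unique up to sign, and every fixed point either lies in its class or has $M\le2+4/m$.*

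*b) $Z_1$ converges in law to $\binom{a+c}a$, where*
$$\mathsf P(a,c)=\frac{e^{-\lambda}\lambda^{a+c}}{(1+\lambda)(a+c)!},\qquad a,c\ge0.$$
*In particular, $\mathsf P(Z_1=1)\to(2-e^{-\lambda})/(1+\lambda)$.*

*c) Let $n\to\infty$ with fixed parity. If $S>0$, then $n^{-1}\ln Z_0\to S$ in probability. If $S<0$, then $Z_0=0$ w.h.p.*

*d) If $\mathsf P(y>0)\le\frac12$, or if $\mathsf P(y>0)>\frac12$ and $\Delta<0$, then $S=-\infty$ for both parities. If $\mathsf P(y>0)>\frac12$ and $\Delta>0$, then $S_{\rm even}>0$.*

In the borderline case $S=0$ we obtain only $Z_0\le e^{o(n)}$.

**4°. Interpretations.**

**Neural networks.** For $p=n$ and equal distortions, the network loses the standard abruptly at $x=n/2$ [2]. By Theorem 3a, dispersion of the errors prevents this: the ground state keeps a positive overlap with the standard, however large the mean error is.

As an example, let $x_l$ be uniform on $[0,\rho n]$. For $\rho>2/3$, equations (12) become
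$$3\rho m^2+4(\rho-1)m-\rho=0,\qquad\lambda=\frac{1+m^2}{2m^2}.$$
Also $\mathsf P(y>0)>\frac12$ exactly when $\rho>1$, and then $\Delta=(\rho-2)/4$. There are three regimes.

- For $\rho<2/3$ we have $g_1<0$ w.h.p., and the standard is the only fixed point up to sign.
- For $2/3<\rho<2$ the total number of fixed points, up to sign, has the limit law of Theorem 3b. At $\rho=1$ we have $m=1/\sqrt3$ and $\lambda=2$, and the probability that there is no spurious fixed point tends to $(2-e^{-2})/3$.
- For $\rho>2$ and even $n$ there are exponentially many further fixed points, almost orthogonal to the standard. Even so, $m\to(\sqrt7-2)/3>0$ as $\rho\to\infty$.

**The Ising model at $T=0$.** The matrix (3) describes infinite-range couplings $-(y_i+y_l)$ with disorder on the sites. Their separable form is of the kind used by van Hemmen [9].

The proof of Theorem 3 shows that the local minima of the energy $E=-F$ form at most two bands, each of width $O_P(1)$. The lower band contains the ground state and consists of $O_P(1)$ states, all with exactly the same absolute magnetization. The upper band has bounded magnetization and, by (4), lies higher by $(2tm^2+o_P(1))n^2$. Minima of nearly zero magnetization have also been observed numerically in mean-field ferromagnets with independent bonds [10].

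The entropy of the upper band can depend on the parity of $n$. For Gaussian $y$, the value $M=1$ contributes nothing to (17), because $y$ is unbounded below. For odd $M\ge3$ the free values lie in an interval of the form $[s,5s]$, whereas for $(M,\theta)=(2,0)$ all positive values are free. Comparing (16) at the minimizer of $\Lambda_{2,0}$ gives $S_{\rm odd}<S_{\rm even}$ whenever $S_{\rm even}>0$.
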